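\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{The Yamabe flow on conic manifolds via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Roidos' theorem on existence, uniqueness and
Mellin-Sobolev regularity for the unnormalized Yamabe flow on manifolds with
conical singularities. Explicit barriers show that the bound $C/x$ on the
scalar curvature persists for a short time. The behavior at the tips then
follows from an ordinary differential equation at each fixed time. Neither
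maximal regularity nor the cone calculus is used. The existence time depends
only on the manifold, and regularity of all orders holds up to the initial time.
\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge2$ and a compact smooth manifold $\cB$ of dimension $n+1$, whose
boundary $\partial\cB$ may have several components. Let $g_0$ be a Riemannian
metric on the interior which on a collar $[0,1)\times\partial\cB$ reads
$$
g_0=dx^2+x^2h(x),
$$
where the $h(x)$ are Riemannian metrics on $\partial\cB$ depending smoothly on
$x\in[0,1)$. We write $\B=(\cB,g_0)$ for this conic manifold, $\B^\circ$ for its
interior and $\Delta$ for its Laplacian. The unnormalized Yamabe flow is
\begin{equation}\label{YF}
\partial_tg(t)=-R_{g(t)}\,g(t),\qquad g(0)=g_0,
\end{equation}
with $R$ the scalar curvature. As in \cite{Ro}, we assume that
\begin{equation}\label{hyp}
R_{h(0)}=n(n-1).
\end{equation}
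The curvature $R_{g_0}$ may then still grow like $1/x$ at the tips. Let
$\lambda_1<0$ be the non-zero eigenvalue of $\Delta_{h(0)}$ closest to zero, and put
$$
\mu=-\frac{n-1}{2}+\sqrt{\Big(\frac{n-1}{2}\Big)^2-\lambda_1},\qquad
\beta_0=\min\{\mu,1\},\qquad \gamma_0=\beta_0+\frac{n-3}{2}.
$$
The Mellin-Sobolev spaces $\cH^{s,\gamma}_p(\B)$ and the sets $\R_\omega$,
$\R_\omega^+$ of functions that are locally constant at the tips are recalled in
Definition \ref{spaces}. All functions are real valued.

\begin{theorem}\label{main}
Suppose that \eqref{hyp} holds. There are a time $T>0$, depending only on $\B$,
and a positive function $f\in C^\infty([0,T]\times\B^\circ)$ such that
$g(t)=f(t)g_0$ solves \eqref{YF} and the following is true.
\begin{itemize}
\item[(i)] For all $\nu\ge0$, $p\in(1,\infty)$ and $\delta\in(0,\beta_0)$,
$$
f\in C^1([0,T];\cH_p^{\nu,\gamma_0-\delta}(\B))\cap
C([0,T];\cH_p^{\nu,\gamma_0+2-\delta}(\B)\oplus\R_\omega^+).
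$$
\item[(ii)] Let $p,q\in(1,\infty)$ and
\begin{equation}\label{data}
s\ge0,\qquad \frac{n+1}{p}+\frac2q<1,\qquad
0<\delta<\gamma_0-\frac{n-3}{2}-\frac2q .
\end{equation}
Then $f$ is the only function in
$$
\mathbb{E}=W^{1,q}([0,T];\cH_p^{s,\gamma_0-\delta}(\B))\cap
L^q([0,T];\cH_p^{s+2,\gamma_0+2-\delta}(\B)\oplus\R_\omega)
$$
for which $fg_0$ is a family of Riemannian metrics solving \eqref{YF}. Moreover,
\begin{equation}\label{emb}
\mathbb{E}\hookrightarrow\bigcap_{\varepsilon>0}
C([0,T];\cH_p^{s+2-\frac2q-\varepsilon,\gamma_0+2-\frac2q-\delta-\varepsilon}(\B)
\oplus\R_\omega)\hookrightarrow C([0,T];C(\B)),
\end{equation}
and \eqref{emb} holds equally on any other compact time interval.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{Ro} in full. Indeed, the spaces
$\cH_p^{s,\gamma}(\B)$ shrink as $s$ or $\gamma$ grows, so by (i) the function $f$
lies in every space named there, with its constant part in $\R_\omega^+$. The
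regularity of all orders, stated there on $[\tau,T]$ for $\tau>0$, holds on
$[0,T]$, and $T$ does not depend on $s,\delta,p,q$. We also recover the
description of the tips in \cite[Corollary 1.2]{Ro}, with a curvature bound added.

\begin{corollary}\label{cor}
We have $f=f_1+f_2$ with $f_1\in C([0,T];\R_\omega^+)$ and
$f_2\in C([0,T];\cH_p^{\nu,\gamma_0+2-\delta}(\B))$ for all $\nu,p,\delta$ as in
{\rm(i)}. Near the tips $f_1(0)=1$, $f_2(0)=0$ and, uniformly in $t\in[0,T]$,
$$
|f_2|\le C_\alpha x^\alpha\quad\text{for every }\alpha<\beta_0,\qquad
|R_{g(t)}|\le Cx^{-1}.
$$
\end{corollary}

The proof in \cite{Ro} applies the Cl\'ement-Li theorem \cite{CL}. It relies on the
$R$-sectoriality of a closed extension of the cone Laplacian \cite{RS2}, on its
counterpart for variable coefficients and on multiplier and Banach algebra
properties of Mellin-Sobolev spaces \cite{RS3}, and on an abstract smoothing
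theorem \cite{RS4}. We use none of these. Our main observation is that
$x^{-1}+x^{-1/2}$ is a supersolution with enough room to absorb any potential of
size $1/x$. Through the ordinary maximum principle, this function both bounds the
time derivatives in a Picard iteration and makes the iteration converge. The limit
$u=f^{(n-1)/4}$ satisfies $|\Delta u|\le C/x$ at each time, so what remains is an
elliptic question, which separation of variables settles. The outside input is the
textbook material listed in Section 2, together with standard interpolation theory
for the function space statement \eqref{emb}.

Several ideas come from earlier work. The closest in method is Yin's study of the
Ricci flow on conical surfaces \cite{Yin}. Starting from bounded curvature, he solves
linear problems on an exhaustion, estimates time derivatives, and then expands the
conformal factor at fixed time. Powers of the distance to the singular set were
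used as barriers by Jeffres \cite{Je}, and Dirichlet problems on an exhaustion were
used for the Yamabe flow by Ma and An \cite{MA}. Our uniqueness proof is the $L^1$
argument of Herrero and Pierre \cite{HP}, in the form given to it for incomplete
Yamabe flows by Schulz \cite[Section 3]{Sch}; we add a weight to handle the
unbounded curvature.

Other constructions of the singular Yamabe flow are due to Bahuaud and Vertman
\cite{BV}, by heat kernel asymptotics, and to Shao \cite{Sh}, by maximal
regularity. Carron, Lye and Vertman \cite[Section 2]{CLV} give a short semigroup
proof of existence on general singular spaces. Their solution lies in the
$L^p$-domain of the Laplacian, and their theorem does not include the weighted
regularity considered here.

\section{Classical estimates for linear parabolic equations}

Let $\Omega$ be a compact Riemannian manifold with smooth boundary and
$$
L=a\,\partial_t-\Delta+W,\qquad a,W\in C^\infty([0,T]\times\Omega),\quad a>0 .
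$$
The parabolic boundary is $(\{0\}\times\Omega)\cup([0,T]\times\partial\Omega)$.

\begin{theorem}[{\cite[Section I.2 and Theorem IV.5.2]{LSU}}]\label{lin}\
\begin{itemize}
\item[(a)] If $W$ vanishes near $[0,T]\times\partial\Omega$, there is
$v\in C^\infty([0,T]\times\Omega)$ with $Lv=0$ and $v=1$ on the parabolic boundary.
\item[(b)] If $v,w$ are smooth, $Lv\le Lw$, and $v\le w$ on the parabolic
boundary, then $v\le w$.
\end{itemize}
\end{theorem}

In (a), the function $v-1$ has zero data and a right-hand side vanishing near
$\partial\Omega$, so the compatibility conditions of all orders hold. In (b) the
sign of $W$ is irrelevant, as one sees on multiplying by $e^{-\lambda t}$. The
passage from Euclidean domains to manifolds is by the usual partition of unity.

Next let $D_R\subset\R^{n+1}$ be the ball of radius $R$ and let $\Delta$ belong to a
metric on $D_1$. The constants below depend on this metric only through its
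ellipticity and bounds for finitely many derivatives. For non-integer $\ell>0$ we
write $|\cdot|_{\ell}$ for the parabolic H\"older norm of $C^{\ell/2,\ell}$.

\begin{theorem}[{\cite[Theorem 9.11]{GT}, \cite[Theorem IV.10.1]{LSU}}]\label{loc}
Let $0<R'<R\le1$ and let $v$ be smooth.
\begin{itemize}
\item[(a)] $\|v\|_{C^1(D_{R'})}\le C(\|v\|_{L^\infty(D_R)}+\|\Delta v\|_{L^\infty(D_R)})$.
\item[(b)] If $S\ge S_0>0$, $Lv=0$ on $[0,S]\times D_R$ and $v(0)=1$, then
$|v|_{\ell+2}\le C\sup|v|$ on $[0,S]\times D_{R'}$, the supremum being taken over
$[0,S]\times D_R$. Here $C$ depends on $\ell,R,R',S_0$, a positive lower bound for
$a$ and upper bounds for $|a|_\ell$ and $|W|_\ell$, but not on $S$.
\end{itemize}
\end{theorem}

The independence of $S$ comes from applying the local estimate on time intervals
of length $S_0$. We also need two standard inequalities. For $k\in\mathbb{N}$ and
$\theta\in(0,1)$ there are $m$ and $C$ such that
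\begin{equation}\label{GN}
\|v\|_{C^k(\Omega)}\le C\|v\|_{L^2(\Omega)}^{\theta}\|v\|_{C^m(\Omega)}^{1-\theta}
\qquad\text{(Gagliardo-Nirenberg).}
\end{equation}
If $w$ and $\Delta w$ are locally integrable, then in the sense of distributions
\begin{equation}\label{Kato}
\operatorname{sgn}(w)\,\Delta w\le\Delta|w|\qquad\text{(Kato \cite{Ka}).}
\end{equation}

\section{The Laplacian near the conical tips}

On the collar,
\begin{equation}\label{lap}
x^2\Delta=(x\partial_x)^2+\Big(n-1+\frac x2\,\partial_x\log\det h(x)\Big)x\partial_x
+\Delta_{h(x)} .
\end{equation}
Put $r=-\log x$. We write $v=\cO(x^\alpha)$ if $x^{-\alpha}v$ and all its
derivatives are bounded on the cylinder $\{r\ge1\}\times\partial\cB$ with metric
$dr^2+h(0)$. If $v$ depends on $t$, this refers to spatial derivatives, which are
required to be continuous in space and time and bounded uniformly in $t$. By
\eqref{GN}, applied on the slabs $[r,r+1]\times\partial\cB$,
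\begin{equation}\label{up}
\begin{gathered}
\text{if $v=\cO(1)$ and $\|v(r,\cdot)\|_{L^2(\partial\cB)}\le C_\alpha e^{-\alpha r}$
for all $\alpha<\beta_0$,}\\
\text{then $v=\cO(x^\alpha)$ for all $\alpha<\beta_0$.}
\end{gathered}
\end{equation}

\begin{definition}\label{spaces}
Fix a smooth function $\omega=\omega(x)\ge0$, supported in the collar and equal to $1$
near $x=0$. The space $\cH_p^{s,\gamma}(\B)$ consists of the $v$ for which
$$
\|x^{\frac{n+1}{2}-\gamma}\omega v\|_{H^s_p(\R\times\partial\cB)}
+\|(1-\omega)v\|_{H^s_p(\cB)}<\infty,
$$
the first norm being taken in the variable $r$. The space $\R_\omega$ consists of
the functions $c\,\omega$ with $c:\partial\cB\to\R$ locally constant, and
$\R_\omega^+$ of those with $c>0$.
\end{definition}

Let $v$ and its spatial derivatives be continuous on $[0,T]\times\B^\circ$.
Dominated convergence gives, for all $\nu\ge0$ and $p\in(1,\infty)$,
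\begin{equation}\label{member}
v=\cO(x^\alpha),\quad \gamma<\alpha+\tfrac{n+1}{2}\quad\Longrightarrow\quad
v\in C([0,T];\cH_p^{\nu,\gamma}(\B)).
\end{equation}

Fix a smooth function $\rho$ on $\B^\circ$ with $\rho=x$ where $x\le\frac12$ and
$\frac12<\rho\le1$ elsewhere. Our barriers are built from
$$
\phi=\rho^{-1}+\rho^{-1/2},\qquad \psi_+=2-\rho^{1/2},\qquad
\psi_-=\tfrac12(1+\rho^{1/2}).
$$
Note that $\rho^{-1}\le\phi\le2\rho^{-1}$ and $\frac12\le\psi_-\le1\le\psi_+\le2$.

\begin{lemma}\label{barrier}
For every $K>0$ there is $C_K>0$ such that each of the functions
$-\Delta\phi/\phi$, $-\Delta\psi_+/\psi_+$ and $\Delta\psi_-/\psi_-$ is at least
$K/\rho-C_K$ on $\B^\circ$.
\end{lemma}

\begin{proof}
By \eqref{lap}, $\Delta x^\kappa=\kappa(\kappa+n-1)x^{\kappa-2}+O(x^{\kappa-1})$. Hence
$$
-\Delta\phi=(n-2)x^{-3}+\tfrac{2n-3}{4}\,x^{-5/2}+O(x^{-2}),\qquad
\Delta x^{1/2}=\tfrac{2n-1}{4}\,x^{-3/2}+O(x^{-1/2}).
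$$
Since $n\ge2$, all three quotients exceed a positive multiple of $x^{-3/2}$, and so
exceed $K/x$, for small $x$. The rest of $\B^\circ$ is compact.
\end{proof}

The exponent $\beta_0$ enters through the next lemma.

\begin{lemma}\label{decay}
Let $u\in C^\infty([0,T]\times\B^\circ)$ satisfy $u=\cO(1)$ and
$|\Delta u|\le C/\rho$. Then there are locally constant functions $c(t)$ on
$\partial\cB$, continuous in $t$, such that $u-c=\cO(x^\alpha)$ for all
$\alpha<\beta_0$.
\end{lemma}

\begin{proof}
We suppress $t$; all bounds are uniform in it. Norms are those of
$L^2(\partial\cB,h(0))$. The self-adjoint operator
$$
N=\Big(\big(\tfrac{n-1}{2}\big)^2-\Delta_{h(0)}\Big)^{1/2}-\tfrac{n-1}{2}
$$
satisfies $N(N+n-1)=-\Delta_{h(0)}$. Its kernel consists of the locally constant
functions, and $N\ge\mu$ on their orthogonal complement. Put $z=\partial_ru+Nu$,
which is bounded in norm. Then
$$
F:=\partial_rz-(N+n-1)z=\partial_r^2u-(n-1)\partial_ru+\Delta_{h(0)}u .
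$$
By \eqref{lap} and $u=\cO(1)$, this differs from $x^2\Delta u$ by $O(x)$. Thus
$\|F(r)\|\le Ce^{-r}$. As $z$ is bounded and $N+n-1\ge1$, integrating from infinity gives
$$
z(r)=-\int_r^\infty e^{-(\xi-r)(N+n-1)}F(\xi)\,d\xi,\qquad\text{so}\qquad
\|z(r)\|\le Ce^{-r}.
$$
Let $\Pi$ be the orthogonal projection onto $\ker N$. Since
$\partial_r\Pi u=\Pi z$, the limit $c=\lim_{r\to\infty}\Pi u(r)$ exists and
$\|\Pi u(r)-c\|\le Ce^{-r}$. The convergence is uniform in $t$, so $c$ is
continuous. Integrating $\partial_ru+Nu=z$ forward from $r=1$ on the complement of
$\ker N$, we get
$$
\|(1-\Pi)u(r)\|\le Ce^{-\mu r}+C\int_1^re^{-\mu(r-\xi)}e^{-\xi}\,d\xi
\le Cre^{-\beta_0r}.
$$
Now apply \eqref{up} to $u-c$.
\end{proof}

The embeddings \eqref{emb} do not involve the flow, and they are known
\cite{RS3}. We include a direct proof, so as not to depend on the theory of the
cone Laplacian.

\begin{lemma}\label{trace}
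Under \eqref{data}, the embeddings \eqref{emb} hold on every compact time interval.
\end{lemma}

\begin{proof}
Put $\beta=\beta_0-\delta\in(\frac2q,1)$ and
$E_\theta=\cH_p^{s+2-2\theta,\gamma_0+2-\delta-2\theta}(\B)$; the weight in the norm of
$E_\theta$ is $x^{2\theta-\beta}$. Let $X_0=E_1$ and $X_1=E_0\oplus\R_\omega$. Only small
$\varepsilon$ matter, so let $\theta=\frac1q+\frac\varepsilon2<\frac\beta2$. Since
$s+2-2\theta>1>\frac{n+1}{p}$, the Sobolev embedding on the cylinder gives
$|v|\le C\rho^{\beta-2\theta}\|v\|_{E_\theta}$ and the second embedding in \eqref{emb}.

For the first, recall that
$\mathbb{E}\hookrightarrow C([0,T];(X_1,X_0)_{1/q,q})$
\cite[Theorem III.4.10.2]{Am} and that
$(X_1,X_0)_{1/q,q}\hookrightarrow(X_1,X_0)_{\theta,1}$. By
\cite[Section 3.5]{BL} it is therefore enough to prove, for $F=v+c\omega\in X_1$,
\begin{equation}\label{interp}
\|v\|_{E_\theta}+|c|\le C\|F\|_{X_1}^{1-\theta}\|F\|_{X_0}^{\theta}.
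\end{equation}
We use the inequality $\|w\|_{E_\theta}\le C\|w\|_{E_0}^{1-\theta}\|w\|_{E_1}^\theta$.
It follows from the one for $H^s_p$ on unit slabs and H\"older's inequality, as the
$H^s_p$-norm is equivalent to the $\ell^p$-sum of its localizations
\cite[Section 2.4.7]{Tr}.

Normalize $\|F\|_{X_1}=1$ and write $\|F\|_{X_0}=\eta^2$. We may assume that $\eta$
is small, since the left side of \eqref{interp} is bounded. Taking $L^p$-norms of
$c=F-v$ over $\{\eta<x<2\eta\}$ gives
$|c|\le C(\eta^{\beta-2}\eta^2+\eta^\beta)\le C\eta^\beta$. The function
$\omega_\eta(x)=\omega(x/\eta)$ is a translate of $\omega$ in $r$, so
$$
\|\omega_\eta\|_{E_1}\le C\eta^{2-\beta},\qquad
\|\omega-\omega_\eta\|_{E_0}\le C\eta^{-\beta},\qquad
\|\omega-\omega_\eta\|_{E_\theta}\le C\eta^{2\theta-\beta}.
$$
Hence $w=F-c\omega_\eta=v+c(\omega-\omega_\eta)$ satisfies
$\|w\|_{E_1}\le C\eta^2$ and $\|w\|_{E_0}\le C$. Thus
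$\|w\|_{E_\theta}\le C\eta^{2\theta}$, and so $\|v\|_{E_\theta}\le C\eta^{2\theta}$.
As also $|c|\le C\eta^{2\theta}$, this is \eqref{interp}.
\end{proof}

\section{The Yamabe flow on a conic manifold}

For $g=u^{\frac{4}{n-1}}g_0$, the conformal change formula turns \eqref{YF} into
\begin{equation}\label{eq}
b(u)\,\partial_tu=\Delta u-Vu,\quad u(0)=1,\qquad\text{where}\quad
b(u)=\tfrac1n\,u^{\frac4{n-1}},\quad V=\tfrac{n-1}{4n}R_{g_0}.
\end{equation}
The metric $dx^2+g_x$ has scalar curvature
$R_{g_x}-2\partial_x\operatorname{tr}S-(\operatorname{tr}S)^2-\operatorname{tr}S^2$,
where $S=\frac12g_x^{-1}\partial_xg_x$. For $g_x=x^2h(x)$, the endomorphism
$S-x^{-1}\mathrm{Id}$ is smooth up to $x=0$. So $x^2R_{g_0}$ is smooth up to $x=0$,
with boundary value $R_{h(0)}-n(n-1)$. By \eqref{hyp},
$$
V=\cO(x^{-1}),\qquad\text{and in particular}\qquad |V|\le K_0/\rho
\quad\text{for some }K_0>0 .
$$

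\subsection*{Proof of Theorem \ref{main}}

We fix the constants in the following order, with $C_{3K}$ from Lemma \ref{barrier}:
$$
b_0=b(\tfrac14),\quad b_1=\max_{[1/4,4]}|b'|,\quad A=\frac{K_0}{b_0},\quad
K=K_0+4Ab_1,\quad \Lambda=\frac{C_{3K}}{b_0},\quad T=\frac{\log2}{\Lambda}.
$$
On $[0,T]\times\B^\circ$ the functions $\Phi=e^{\Lambda t}\phi$ and
$\Psi_\pm=e^{\pm\Lambda t}\psi_\pm$ satisfy
$$
\rho^{-1}\le\Phi\le4\rho^{-1},\qquad \tfrac14\le\Psi_-\le1\le\Psi_+\le4 .
$$
Call $L=a\partial_t-\Delta+W$ \emph{admissible} if $a\ge b_0$ and $|W|\le K/\rho$.
For every such $L$, Lemma \ref{barrier} gives
\begin{equation}\label{super}
L\Phi\ge2K\Phi/\rho,\qquad L\Psi_-\le0\le L\Psi_+ .
\end{equation}

\subsubsection*{Construction of the solution}
For $j\ge1$ let $\Omega_j=\{\rho\ge2^{-j}\}$ and $\chi_j=\chi(2^j\rho)$, where
$\chi:\R\to[0,1]$ is smooth, vanishes on $(-\infty,\frac23]$ and equals $1$ on
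$[1,\infty)$. Thus $\chi_j=1$ on $\Omega_j$, and $\chi_j$ is supported in the interior
of $\Omega_{j+1}$. Starting from $u_1=1$, we construct
$u_j\in C^\infty([0,T]\times\B^\circ)$ with
\begin{equation}\label{bounds}
u_j(0)=1,\qquad \tfrac14\le u_j\le4,\qquad |\partial_tu_j|\le A\Phi .
\end{equation}
Given $u_j$, Theorem \ref{lin}(a) provides a smooth solution of the linear problem
$$
b(u_j)\,\partial_tv-\Delta v+\chi_jVv=0\quad\text{on }[0,T]\times\Omega_{j+1},
\qquad v=1\quad\text{on the parabolic boundary.}
$$
This operator is admissible, so $\Psi_-\le v\le\Psi_+$ by \eqref{super} and
Theorem \ref{lin}(b). The derivative $w=\partial_tv$ solves
$$
b(u_j)\,\partial_tw-\Delta w+\big(\chi_jV+b'(u_j)\partial_tu_j\big)w=0 .
$$
This operator is admissible too, because its potential is at most
$(K_0+4Ab_1)/\rho$ in absolute value. We have $w=0$ on $\partial\Omega_{j+1}$, and
$|w(0)|=|\chi_jV|/b(1)\le A/\rho$. Comparison with $\pm A\Phi$ gives
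$|w|\le A\Phi$. Therefore $u_{j+1}=1+\chi_j(v-1)$, extended by $1$, satisfies
\eqref{bounds}, and
\begin{equation}\label{iter}
b(u_j)\,\partial_tu_{j+1}=\Delta u_{j+1}-Vu_{j+1}\qquad\text{on }[0,T]\times\Omega_j .
\end{equation}

We claim that
\begin{equation}\label{cauchy}
|u_{j+1}-u_j|\le2^{3-j}\Phi\qquad\text{on }[0,T]\times\B^\circ .
\end{equation}
For $j=1$ this follows from $\Phi\ge1$. Assume it for $j$ and put
$z=u_{j+2}-u_{j+1}$. Outside the interior of $\Omega_j$ we have $\Phi\ge2^j$, so there
$|z|\le4\le2^{2-j}\Phi$. On $\Omega_j$ consider the admissible operator
$L=b(u_{j+1})\partial_t-\Delta+V$. Subtracting two consecutive equations
\eqref{iter} and using \eqref{super}, we find
$$
|Lz|=|b(u_j)-b(u_{j+1})|\,|\partial_tu_{j+1}|
\le b_1\,2^{3-j}\Phi\cdot\frac{4A}{\rho}\le L(2^{2-j}\Phi).
$$
Since $z(0)=0$, comparison gives $|z|\le2^{2-j}\Phi$ on $\Omega_j$ as well. This
proves \eqref{cauchy}. Consequently $u_j$ converges, uniformly on compact subsets of
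$[0,T]\times\B^\circ$, to a function $u$.

\subsubsection*{Derivative bounds}
Let $P\in\B^\circ$ and $\sigma=\rho(P)$. Choose a chart onto $D_1$, centered at $P$, in
which $\frac12\le\rho/\sigma\le2$, the metric $\sigma^{-2}g_0$ is uniformly elliptic,
and $\sigma^{-2}g_0$ and $\sigma^2V$ are bounded in every $C^k$, all uniformly in
$P$. Near the tips the coordinate $r$ and charts of $\partial\cB$, translated and
dilated by a fixed factor, will do, because
$\sigma^{-2}g_0=(x/\sigma)^2(dr^2+h(x))$. Elsewhere we use compactness.

Let $\Delta'=\sigma^2\Delta$ and $t'=t/\sigma^2\in[0,S]$, where $S=T/\sigma^2\ge T$.
For all large $j$ the chart lies in $\Omega_j$, and \eqref{iter} becomes
$$
b(u_j)\,\partial_{t'}u_{j+1}=\Delta'u_{j+1}-\sigma^2Vu_{j+1}
\qquad\text{on }[0,S]\times D_1 .
$$
In this paragraph constants are independent of $P$ and of such $j$. By
\eqref{bounds}, $\partial_{t'}u_{j+1}$ is bounded, and hence so is $\Delta'u_{j+1}$.
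By Theorem \ref{loc}(a), the $u_j$ with $j$ large are uniformly Lipschitz on
$[0,S]\times D_{3/4}$, so $|u_j|_{1/2}\le C$ there. Theorem \ref{loc}(b) turns a
bound for $|u_j|_\ell$ into a bound for $|u_{j+1}|_{\ell+2}$ on a smaller ball.
After $m$ steps,
$$
|u_{j+m}|_{2m+1/2}\le C_m\qquad\text{on }[0,S]\times D_{1/2}.
$$
Hence $u_j\to u$ locally with all derivatives, up to $t=0$, and $u$ obeys the same
bounds. So $u$ is a smooth solution of \eqref{eq} with
\begin{equation}\label{final}
\tfrac14\le u\le4,\qquad |\partial_tu|\le4A/\rho,\qquad u=\cO(1),\qquad
x^2\partial_tu=\cO(1).
\end{equation}

\subsubsection*{The conformal factor near the tips}
By \eqref{eq} and \eqref{final}, $|\Delta u|\le C/\rho$. Lemma \ref{decay} gives a
continuous family $c(t)$, with $\frac14\le c\le4$ and $c(0)=1$, such that
$u-c=\cO(x^\alpha)$ for all $\alpha<\beta_0$. Put
$$
f=u^{\frac4{n-1}},\qquad f_1=c^{\frac4{n-1}}\omega\in C([0,T];\R_\omega^+),
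\qquad f_2=f-f_1 .
$$
By \eqref{final} and the chain rule, $f_2$ and $x^2\partial_tf$ are $\cO(1)$. Near the
tips $|f_2|\le C|u-c|$ and $|x^2\partial_tf|\le Cx$. Therefore \eqref{up} yields
\begin{equation}\label{asym}
f_2=\cO(x^\alpha),\qquad \partial_tf=\cO(x^{\alpha-2})\qquad
\text{for all }\alpha<\beta_0 .
\end{equation}
Given $\delta\in(0,\beta_0)$, take $\alpha\in(\beta_0-\delta,\beta_0)$. Then
$\gamma_0+2-\delta=\beta_0-\delta+\frac{n+1}2<\alpha+\frac{n+1}2$. By \eqref{member},
$f_2$ is continuous in $t$ with values in $\cH_p^{\nu,\gamma_0+2-\delta}(\B)$, and
$f$ and $\partial_tf$ are continuous with values in $\cH_p^{\nu,\gamma_0-\delta}(\B)$.
This proves (i). In particular $f\in\mathbb{E}$, and \eqref{emb} is Lemma \ref{trace}.

\subsubsection*{Uniqueness}
Let $\tilde f\in\mathbb{E}$ give another solution. By \eqref{emb}, $\tilde f$ is bounded
and continuous, and it is positive on $[0,T]\times\B^\circ$ because
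$\tilde fg_0$ is a metric. Since $p>n+1$, the chain rule shows that
$\tilde u=\tilde f^{(n-1)/4}$ lies in $W^{1,q}([0,T];L^p_{loc})$, that
$\tilde u(t)\in H^2_{p,loc}$ for almost every $t$, and that \eqref{eq} holds for
$\tilde u$ almost everywhere. Let $G(u)=\frac{n-1}{n(n+3)}u^{k}$ with
$k=\frac{n+3}{n-1}>1$, so that $G'=b$, and put
$$
z=|\tilde u-u|,\qquad Z=|G(\tilde u)-G(u)| .
$$
We have $z\le CZ$, because $|\tilde u^k-u^k|\ge u^{k-1}|\tilde u-u|$ and
$u\ge\frac14$. Subtract the two equations, multiply by
$\operatorname{sgn}(\tilde u-u)$ and use \eqref{Kato}. For
$0\le\zeta\in C_c^\infty(\B^\circ)$ and almost every $t$ this gives
$$
\frac{d}{dt}\int Z\zeta\le\int z\,(\Delta\zeta-V\zeta),
$$
where we integrate against the volume of $g_0$. Take $\zeta=\chi_j\psi_+$. By
Lemma \ref{barrier}, $\Delta\psi_+-V\psi_+\le C_{K_0}\psi_+$. The terms containing
derivatives of $\chi_j$ are bounded by $C4^j$ and supported in a set of volume at
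most $C2^{-j(n+1)}$. As $z$ is bounded,
$$
\frac{d}{dt}\int Z\chi_j\psi_+\le C\int Z\chi_j\psi_++C\,2^{-j(n-1)},
$$
with $C$ independent of $j$. Since $Z(0)=0$ and $n\ge2$, Gronwall's inequality and
the limit $j\to\infty$ give $Z=0$. Hence $\tilde f=f$, and (ii) is proved.
\hfill$\square$

\subsection*{Proof of Corollary \ref{cor}}
Take $f_1$ and $f_2$ as above. Their initial values near the tips follow from
$c(0)=1$, and the bound for $f_2$ is \eqref{asym}. Finally
$R_{g(t)}=-\frac{4}{n-1}\,\partial_tu/u$, which is $O(1/x)$ by \eqref{final}.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, \emph{Linear and quasilinear parabolic problems, Vol. I},
Birkh\"auser, 1995.

\bibitem{BV} E. Bahuaud, B. Vertman, \emph{Yamabe flow on manifolds with edges},
Math. Nachr. 287 (2014); arXiv:1107.5350.

\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction},
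Springer, 1976.

\bibitem{CLV} G. Carron, J. O. Lye, B. Vertman, \emph{Convergence of the Yamabe flow on
singular spaces with positive Yamabe constant}, Tohoku Math. J. 75 (2023);
arXiv:2106.01799.

\bibitem{CL} P. Cl\'ement, S. Li, \emph{Abstract parabolic quasilinear equations and
application to a groundwater flow problem}, Adv. Math. Sci. Appl. 3 (1993/94), 17--32.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations
of second order}, 2nd ed., Springer, 1983.

\bibitem{HP} M. A. Herrero, M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$
when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

\bibitem{Je} T. Jeffres, \emph{Uniqueness of K\"ahler-Einstein cone metrics},
Publ. Mat. 44 (2000), 437--448.

\bibitem{Ka} T. Kato, \emph{Schr\"odinger operators with singular potentials},
Israel J. Math. 13 (1972), 135--148.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and
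quasi-linear equations of parabolic type}, Transl. Math. Monogr. 23,
Amer. Math. Soc., 1968.

\bibitem{MA} L. Ma, Y. An, \emph{The maximum principle and the Yamabe flow}, in: Partial
differential equations and their applications, World Scientific, 1999.

\bibitem{Ro} N. Roidos, \emph{Conic manifolds under the Yamabe flow},
J. Evol. Equ. 20 (2020); arXiv:1807.04139.

\bibitem{RS2} N. Roidos, E. Schrohe, \emph{Bounded imaginary powers of cone differential
operators on higher order Mellin-Sobolev spaces and applications to the Cahn-Hilliard
equation}, J. Differential Equations 257 (2014), 611--637.

\bibitem{RS3} N. Roidos, E. Schrohe, \emph{Existence and maximal $L^p$-regularity of
solutions for the porous medium equation on manifolds with conical singularities},
Comm. Partial Differential Equations 41 (2016); arXiv:1504.05101.

\bibitem{RS4} N. Roidos, E. Schrohe, \emph{Smoothness and long time existence for
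solutions of the porous medium equation on manifolds with conical singularities},
Comm. Partial Differential Equations 43 (2018); arXiv:1708.07542.

\bibitem{Sch} M. B. Schulz, \emph{Incomplete Yamabe flows and removable singularities},
J. Funct. Anal. 278 (2020); arXiv:1907.02059.

\bibitem{Sh} Y. Shao, \emph{The Yamabe flow on incomplete manifolds},
J. Evol. Equ. 18 (2018); arXiv:1506.07018.

\bibitem{Tr} H. Triebel, \emph{Theory of function spaces II}, Birkh\"auser, 1992.

\bibitem{Yin} H. Yin, \emph{Analysis aspects of Ricci flow on conical surfaces},
arXiv:1605.08836.

\end{thebibliography}
\end{document}
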